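\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\def\A{{\mathbb A}}
\def\fF{{\mathbb F}}
\def\F{{\mathscr F}}
\def\L{{\mathscr L}}
\def\E{{\mathscr E}}
\def\O{{\mathscr O}}
\def\Pic{\operatorname{Pic}}
\def\Sym{\operatorname{Sym}}
\def\Ann{\operatorname{Ann}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{sit}[thm]{Situation}

\begin{document}
\title{Frobenius-Unstable Bundles and an Alternating Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Mochizuki and Osserman which counts the semistable bundles of rank 2 and trivial determinant on a genus 2 curve whose Frobenius pullback is unstable. Up to twisting by line bundles of order 2, these bundles correspond to the points where an explicit alternating $p\times p$ matrix of linear forms has corank 3. This matrix gives equations valid for every curve. By way of a two-term recurrence at one singular curve, it also gives the number and the rigidity of the bundles on a general curve.
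\end{abstract}
\maketitle

\section{Introduction}

Let $C$ be a smooth proper curve of genus $2$ over an algebraically closed field $k$ of characteristic $p>2$, with relative Frobenius morphism $F:C\to C^{(p)}$. Call a vector bundle $\F$ on $C^{(p)}$ {\bf Frobenius-unstable} if it is semistable of rank $2$ and trivial determinant, while $F^*\F$ is not semistable. Our purpose is to answer the following question by linear algebra.

\begin{ques} Up to isomorphism, how many Frobenius-unstable bundles does $C^{(p)}$ carry?
\end{ques}

Mochizuki \cite{mo} found the answer for a general curve. Osserman \cite[Thm.~1.2]{os} reproved it, and by a separate method found equations for every curve when $p\le 7$. We derive both parts from one matrix. Present $C$ as $y^2=g(x)=\sum_{d=0}^5a_dx^{5-d}$, take three unknowns $b_1,b_2,b_3$, put $b_0=-a_0/2$, and let all other $a_d$ and $b_d$ be zero. The matrix is
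\begin{equation}\label{matrix}
A_{ij}=(j-i)(ij\,a_d+4b_d),\qquad d=i+j+3-p,\qquad 0\le i,j\le p-1.
\end{equation}
It is visibly alternating. We will see that the number of Frobenius-unstable bundles is $16$ times the number of $(b_1,b_2,b_3)\in k^3$ at which $A$ has corank $3$, and deduce the following.

\begin{thm}[Mochizuki, Osserman]\label{main}
Let $C$ be the smooth curve of genus $2$ given by $y^2=x^5+a_1x^4+\dots+a_5$. Then there are $16\,e_p$ Frobenius-unstable bundles, where $e_p$ is as follows.
\begin{itemize}
\item[$p=3$:] $e_3=1$ for every $C$.
\item[$p=5$:] For every $C$, $e_5$ is the number of distinct roots of the quintic
$$(z+3a_1)q(z)^2-a_3q(z)+a_4z-a_5,\qquad q(z)=z^2+3a_1z+3a_2.$$
For general $C$ it is $5$.
\item[$p=7$:] For every $C$, $e_7$ is the number of common points of two explicit curves in $\A^2$, with coefficients polynomial in the $a_d$. For general $C$ it is $14$.
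\item[$p>2$:] $e_p=(p^3-p)/24$ for general $C$.
\end{itemize}
Moreover, on a general $C$, a deformation of a Frobenius-unstable bundle $\F$ which induces the trivial deformation of $F^*\F$ is itself trivial.
\end{thm}

For $p=7$ the statement in \cite{os} has four curves. One recovers that form by adjoining the sum and the difference of our two equations. Deformations are taken over any local Artin $k$-algebra with residue field $k$, and their determinant is not assumed to be fixed.

We recall the existing proofs. Mochizuki works with indigenous bundles on stable logarithmic curves. He shows that those with vanishing $p$-curvature form a finite flat cover of the moduli of curves, \'etale at totally degenerate curves, and counts them there; see \cite{mo}, and also \cite{os2}, \cite{lo}. Osserman degenerates to an irreducible nodal curve, and appeals to two further papers, on logarithmic connections and on rational functions with prescribed ramification. For $p\le7$ he expands the $p$-curvature with the help of a computer. Lange and Pauly \cite{lp} compute the length of the scheme of Frobenius-unstable bundles by Quot schemes and Chern classes, which leaves aside its reducedness. Wakabayashi's formula in arbitrary genus \cite{wa1} uses Mochizuki's generic \'etaleness theorem and the Vafa--Intriligator formula.

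The closest earlier argument is Mochizuki's, especially in the form given by Wakabayashi \cite{wa2}, \cite[\S10]{wa3}, where the count on a degenerate curve is made with hypergeometric equations. We keep its outline, which is to prove finiteness and then study one totally degenerate fiber. The simplification is that \eqref{matrix} makes sense for every polynomial $g$ of degree at most $5$, so that only the matrix has to be degenerated. Finiteness follows from the linearity of its entries. Points of the special fiber deform because an alternating $3\times3$ matrix has only three independent entries. These two remarks replace the analysis of the determinant of the $p$-curvature, the theory of connections on nodal curves, and the cohomological computation of obstructions. Beyond Cartier descent, we use only textbook facts.

Several other ingredients are borrowed. The reduction to theta characteristics is that of Joshi and Xia \cite{jx}, and the normal form of Lemma \ref{normal} appears in \cite[\S5]{os}. The criterion of Lemma \ref{hyper} is due to Katz \cite[\S6]{ka2}; see also Ihara \cite{ih}. We include proofs of all three. The symmetric square of a second-order operator and its skew-adjointness are classical, and looking for its polynomial solutions goes back to Hermite's treatment of Lam\'e's equation \cite[Ch.~XXIII]{ww}. To our knowledge, the matrix \eqref{matrix} and its use in this problem are new.

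Section \ref{s-ode} converts the question into one about a differential equation, and Section \ref{s-matrix} converts that into a rank condition on $A$. The equations for $p\le7$ are read off in Section \ref{s-low}. Section \ref{s-fiber} treats the fiber over $g=x^2(1-x)^2$, and Section \ref{s-general} passes from it to a general curve. The last two sections do not depend on Section \ref{s-low} except in assembling the final statement.

\section{From Frobenius-instability to a Differential Equation}\label{s-ode}

The following notation is used throughout.

\begin{sit}\label{sit}
$R$ is a local Artin $k$-algebra with residue field $k$. Tensor products of vector spaces and dimensions are taken over $k$. We write
$$g=a_0x^5+a_1x^4+\dots+a_5,\qquad f=b_0x^3+b_1x^2+b_2x+b_3,\qquad b_0=-a_0/2,$$
and identify $g$ with a point of $\A^6$, and $f$ with the point $b=(b_1,b_2,b_3)$ of $\A^3$.

For nonzero $g\in k[x]$, let $y$ be a square root of $g$, let $K$ be the field $k(x,y)$, and let $\theta=y\,d/dx$. Since $K$ is separable over $k(x)$, the kernel of $\theta$ is $K^p$, and $1,x,\dots,x^{p-1}$ is a basis of $K$ over $K^p$. For $b\in R^3$, let $E_f$ be the free $K\otimes R$-module on $s_0,s_1$, with the connection
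$$\nabla_\theta s_0=s_1,\qquad \nabla_\theta s_1=fs_0.$$
Following Mochizuki, we call $f$ {\bf dormant} if the $p$-curvature $\psi=(\nabla_\theta)^p-\nabla_{\theta^p}$, which is a $K\otimes R$-linear endomorphism of $E_f$, vanishes.
\end{sit}

We use Cartier descent in the following form \cite[Thm.~5.1]{ka1}.

\begin{thm}\label{cartier}
Let $X$ be a smooth curve over $k$. Pulling back by $F$, with the canonical connection, is an equivalence from vector bundles on $X^{(p)}_R$ to vector bundles on $X_R$ with an $R$-linear connection of vanishing $p$-curvature. It commutes with determinants, and its inverse takes horizontal sections.
\end{thm}

In particular, $f$ is dormant if and only if $E_f$ has a horizontal basis. We also recall the Wronskian lemma: in a $K$-vector space with connection, horizontal vectors which are independent over $K^p$ are independent over $K$.

For the rest of this section $g$ is a squarefree quintic, $C$ is the curve $y^2=g$, and $w$ is its point at infinity. The derivation $\theta$ generates the tangent sheaf on $U=C\smallsetminus\{w\}$ and has a double pole at $w$, so $\Omega^1_C\cong\O(2w)$.

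\begin{defn}
Given a bundle with connection $(\E,\nabla)$, the {\bf Kodaira--Spencer map} of a line sub-bundle $\L$ is the $\O$-linear map $\L\to(\E/\L)\otimes\Omega^1_C$ induced by $\nabla$. By an {\bf oper} on $C_R$ we mean a rank $2$ bundle with connection, with determinant isomorphic to $(\O,d)$, which contains $\O(w)$ as a sub-bundle whose Kodaira--Spencer map is an isomorphism.
\end{defn}

\begin{lem}\label{normal}
Each $E_f$ extends to an oper $\E_f$ on $C_R$, compatibly with change of $R$. Every oper on $C_R$ is isomorphic to some $\E_f$, and $f$ is unique when $R=k$.
\end{lem}

\begin{proof}
The function $t=x^2/y$ is a uniformizer at $w$, and $\delta=t^2\theta$ generates the tangent sheaf there. We have $\theta t=2x-x^2g'/(2g)=-x/2+\phi(x)$, with $\phi$ regular at $x=\infty$. Hence $\theta^2(t)/t=(g/x^2)(-\frac12+\phi')$ differs from $b_0x^3$ by a function with a pole of order at most $4$ at $w$.

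Given an oper $\E$, let $s_0$ be the section $1$ of $\O(w)$, and put
\begin{equation}\label{frames}
s_1=\nabla_\theta s_0,\qquad r_0=s_0/t,\qquad r_1=\nabla_\delta r_0=ts_1-\theta(t)s_0.
\end{equation}
By the Kodaira--Spencer condition, $s_0,s_1$ is a basis over $U$ and $r_0,r_1$ is a basis near $w$. So $s_0\wedge s_1=r_0\wedge r_1$ is a global section of the trivial connection $\det\E$, and is therefore horizontal. This says that $\nabla_\theta s_1=fs_0$ for some function $f$ on $U_R$. Differentiating $r_1$ now gives
$$\nabla_\delta r_1=t^4\bigl(f-\theta^2(t)/t\bigr)r_0.$$
Thus regularity of $\nabla$ at $w$ means exactly that $f-b_0x^3$ lies in $H^0(C,\O(4w))\otimes R$, which has basis $1,x,x^2$. That is, $f$ has the form required in Situation \ref{sit}. Conversely, for such an $f$, the same two bases define an oper $\E_f$.

Finally, if $R=k$ then $H^0(C,\E)=ks_0$, since $\E/\O(w)\cong\O(-w)$ has no sections. So the oper determines $s_0$ up to a scalar, and hence determines $f$.
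\end{proof}

\begin{prop}\label{sixteen}
Each Frobenius-unstable bundle has a unique twist by an element of $\Pic(C^{(p)})[2]$ whose pullback is an oper. The number of Frobenius-unstable bundles is $16$ times the number of dormant $f\in k[x]$.
\end{prop}

\begin{proof}
Let $\F$ be Frobenius-unstable, and let $\L\subset F^*\F$ be the unique line sub-bundle of positive degree. If $\L$ were preserved by the connection, it would descend and destabilize $\F$. So its Kodaira--Spencer map $\L\to\L^{-1}\otimes\Omega^1_C$ is nonzero. Comparing degrees, it is an isomorphism, and $\L$ is one of the $16$ square roots of $\Omega^1_C$.

The map $F^*:\Pic(C^{(p)})[2]\to\Pic(C)[2]$ is bijective, since both groups have order $16$ and, by taking norms, its kernel is killed by $p$. So exactly one of the $16$ twists of $\F$ has $\L\cong\O(w)$, and the twists are pairwise non-isomorphic.

Conversely, an oper $\E$ with vanishing $p$-curvature descends to a bundle $\F$ of trivial determinant. A line sub-bundle of $\F$ of positive degree would pull back to one of degree at least $p$, whereas the only positive line sub-bundle of $\E$ is $\O(w)$. Hence $\F$ is Frobenius-unstable. Since vanishing of the $p$-curvature can be tested at the generic point, Theorem \ref{cartier} and Lemma \ref{normal} give the count.
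\end{proof}

\section{An Explicit Rank Condition}\label{s-matrix}

We now allow any $g$ of degree at most $5$. Let $V\subset k[x]$ be the space of polynomials of degree less than $p$, write $\partial=d/dx$, and set
$$D=2g\,\partial^3+3g'\partial^2+(g''-8f)\partial-4f'.$$

\begin{lem}\label{operator}
The operator $D$ preserves $V\otimes R$, and the coefficient of $x^{p-1-j}$ in $Dx^i$ is the entry $A_{ij}$ of \eqref{matrix}.
\end{lem}

\begin{proof}
Direct differentiation gives
\begin{equation}\label{monomial}
Dx^i=\sum_{d=0}^5(i+l)(il\,a_d-4b_d)\,x^{l-1},\qquad\text{where } l=i+3-d.
\end{equation}
For $i<p$ there are three terms with $l>p$. If $(i,l)=(p-1,p+1)$, then $i+l=0$ in $k$. If $(i,l)$ is $(p-2,p+1)$ or $(p-1,p+2)$, then $d=0$ and $il\,a_0-4b_0=-2a_0+2a_0=0$. This proves the first assertion. For the second, put $l=p-j$.
\end{proof}

Let $N$ be the kernel of $D$ on $V\otimes R$, or equivalently the kernel of $A$.

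\begin{prop}\label{corank}
Let $g\in k[x]$ be nonzero and let $b\in R^3$.
\begin{itemize}
\item[(i)] If $f$ is dormant, then $\dim N=3\dim R$.
\item[(ii)] If $R=k$, then $\dim N\le3$, and equality implies that $f$ is dormant.
\end{itemize}
\end{prop}

\begin{proof}
In $\Sym^2E_f$, the operator $\nabla_\theta$ sends $v_0s_0^2+v_1s_0s_1+vs_1^2$ to
$$(\theta v_0+fv_1)s_0^2+(2v_0+\theta v_1+2fv)s_0s_1+(v_1+\theta v)s_1^2.$$
This vanishes exactly when $v_1=-\theta v$, $v_0=\frac12\theta^2v-fv$, and
$$2\theta^3v-8f\theta v-4\theta(f)v=0.$$
As $\theta^2=g\partial^2+\frac12g'\partial$, the left side of the last equation is $yDv$. Now $K\otimes R=K^p\otimes V\otimes R$, and $D$ is $K^p$-linear and preserves $V\otimes R$. So the horizontal vectors of $\Sym^2E_f$ form a $K^p$-vector space isomorphic to $K^p\otimes N$.

If $f$ is dormant, then $E_f$ has a horizontal basis, and hence so does $\Sym^2E_f$. The horizontal vectors of the latter are then free of rank $3$ over $K^p\otimes R$, which gives (i).

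For (ii), the Wronskian lemma gives $\dim N\le3$, and in case of equality $\Sym^2E_f$ has a horizontal basis. Its $p$-curvature then vanishes. By the Leibniz rule this $p$-curvature sends $s^2$ to $2s\,\psi(s)$ for every $s\in E_f$, so $\psi=0$.
\end{proof}

\begin{defn}
Let $Z\subset\A^6\times\A^3$ be the closed subscheme defined by the minors of $A$ of size $p-2$, and let $Z_g\subset\A^3$ be its fiber over $g$. Let $P_i$ be the Pfaffian of the matrix obtained from $A$ by deleting row $i$ and column $i$.
\end{defn}

The next proposition is where we use that $A$ is alternating.

\begin{prop}\label{three}
Let $B$ be a principal submatrix of $A$ of size $p-3$. On the open subset of $\A^6\times\A^3$ where $B$ is invertible:
\begin{itemize}
\item[(i)] $Z$ is defined by the three equations $P_i=0$, where $i$ runs over the indices not occurring in $B$;
\item[(ii)] an $R$-valued point lies in $Z$ if and only if $\dim N=3\dim R$.
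\end{itemize}
These open sets cover the locus $g\ne0$.
\end{prop}

\begin{proof}
Add multiples of the rows of $A$ indexed by $B$ to the other three rows, and do the same for columns, so as to bring $A$ into block diagonal form $B\oplus S$. Here $S$ is alternating of size $3$. These operations do not change the ideal of minors, the three Pfaffians $P_i$, or the dimension of the kernel.

For $B\oplus S$, the minors of size $p-2$ generate the same ideal as the three entries of $S$ above the diagonal, and these entries are unit multiples of the $P_i$. The kernel is that of $S$ on $R^3$, which has dimension $3\dim R$ exactly when $S=0$. This proves (i) and (ii).

If $g\neq0$, then $A$ has rank at least $p-3$ by Proposition \ref{corank}(ii). An alternating matrix of rank at least $2m$ over a field has an invertible principal submatrix of size $2m$, which gives the last assertion.
\end{proof}

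Propositions \ref{sixteen}, \ref{corank} and \ref{three} combine to give:

\begin{cor}\label{dictionary}
For $g\ne0$, the $k$-points of $Z_g$ are exactly the dormant $f\in k[x]$, and every dormant $f\in R[x]$ is an $R$-point of $Z_g$. If $g$ is a squarefree quintic, the number of Frobenius-unstable bundles is $16\cdot\#Z_g(k)$.
\end{cor}

\section{Calculations in Low Characteristic}\label{s-low}

Suppose that $a_0=1$. Then a single choice of $B$ works everywhere. Indeed, $A_{ij}=0$ for $i+j<p-3$, while
$$A_{ij}=(i+1)(i+2)(2i+3)\qquad\text{for } i+j=p-3.$$
So the principal submatrix on $\{0,\dots,p-3\}\smallsetminus\{(p-3)/2\}$ vanishes above its antidiagonal and has nonzero constants on it. By Proposition \ref{three}, in every odd characteristic
\begin{equation}\label{global}
Z_g=\{P_{p-1}=P_{p-2}=P_{(p-3)/2}=0\}\subset\A^3.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}, arbitrary $C$ and $p\le7$]
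By Corollary \ref{dictionary}, $e_p$ is the number of solutions of \eqref{global}. For $p=3$ the equations are $b_1=2b_2=b_3-a_3=0$, so $e_3=1$.

For $p=5$, the upper half of $A$ is
$$\begin{bmatrix}
0&0&1&2b_1&b_2\\
&0&2a_1-b_1&a_2-2b_2&2a_3+2b_3\\
&&0&a_3-b_3&a_4\\
&&&0&2a_5\\
&&&&0
\end{bmatrix},$$
and so
\begin{align*}
P_4&=2b_2-a_2+2b_1(2a_1-b_1),\\
P_3&=b_2(2a_1-b_1)-2a_3-2b_3,\\
P_1&=2a_5-2a_4b_1+b_2(a_3-b_3).
\end{align*}
The first two equations say that $b_2=q(b_1)$ and $b_3=(a_1+2b_1)b_2-a_3$. After these substitutions, $2P_1$ is the quintic of Theorem \ref{main} evaluated at $z=b_1$.

For $p=7$, the upper half of $A$ is
$$\begin{bmatrix}
0&0&0&0&-1&-b_1&3b_2\\
&0&0&2&-2a_1-2b_1&2b_2-a_2&2a_3-b_3\\
&&0&4b_1-a_1&2a_2+b_2&2a_3-2b_3&-a_4\\
&&&0&4b_3-2a_3&2a_4&-2a_5\\
&&&&0&-a_5&0\\
&&&&&0&0\\
&&&&&&0
\end{bmatrix}.$$
Expanding the Pfaffians along the top row gives
\begin{align*}
P_6={}&4b_3+3a_3+a_1a_2+(5a_1+3b_1)b_2+5a_1^2b_1-a_1b_1^2+b_1^3,\\
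P_5={}&2a_4+(2a_3-b_3)(4b_1-a_1)+3b_2(3a_2-2b_2+2a_1^2+a_1b_1-b_1^2),\\
P_2={}&(4b_3-2a_3)\bigl(b_1(2a_3-b_3)+3b_2(2b_2-a_2)\bigr)\\
&+2a_4\bigl(b_3-2a_3-b_2(a_1+b_1)\bigr)+a_5\bigl(2a_2+4b_2+3b_1(a_1+b_1)\bigr).
\end{align*}
We use $P_6=0$ to eliminate $b_3$, and are left with the two equations $P_5=P_2=0$ in the $(b_1,b_2)$-plane. Each defines a curve, whatever the $a_d$. Indeed, if $b_d$ is given weight $d$, the parts of highest weight are $b_1^4+b_2^2$ and $3c(b_1c+b_2^2)$, where $c=b_1b_2+5b_1^3$.
\end{proof}

Up to sign, the quintic for $p=5$ is the one in \cite[\S6]{os}, and our first plane curve for $p=7$ is the one called $h_{7,1}$ there.

\section{A Totally Degenerate Fiber}\label{s-fiber}

We return to arbitrary odd $p$, and determine one fiber of $Z$ completely.

\begin{sit}
We take $g=g_0:=x^2(1-x)^2$ and $y=x(1-x)$, so that $K=k(x)$ and $f=b_1x^2+b_2x+b_3$. As coordinates on $\A^3$ we use
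$$\lambda_0=4f(0),\qquad\lambda_1=4f(1),\qquad\lambda_\infty=1+4b_1.$$
\end{sit}

\begin{lem}\label{reduced}
At any $R$-point of $Z_{g_0}$, each of $\lambda_0,\lambda_1,\lambda_\infty\in R$ is the square of an element of $\fF_p^*$. In particular, $Z_{g_0}$ is finite and reduced.
\end{lem}

\begin{proof}
For some $c_i\in R$, formula \eqref{monomial} reads
$$Dx^i=2i(i^2-\lambda_0)x^{i-1}+c_ix^i+2(i+1)\bigl((i+1)^2-\lambda_\infty\bigr)x^{i+1}.$$
If $cx^i$ is the lowest term of an element of $N$, it follows that $i(i^2-\lambda_0)c=0$. Filtering $N$ by order of vanishing at $0$, and using Proposition \ref{three}(ii), we obtain
$$3\dim R=\dim N\le\sum_{i\in\fF_p}\dim\Ann_R\bigl(i(i^2-\lambda_0)\bigr).$$
A cubic has at most three roots in $k$, so at most three of the elements $i(i^2-\lambda_0)$ are non-units. The inequality therefore forces three of them to be zero. Hence $\lambda_0=i^2$ for some $i\in\fF_p^*$.

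The same argument with highest terms applies to $\lambda_\infty$. The substitution $x\mapsto1-x$, which preserves $g_0$ and $V$, gives the assertion for $\lambda_1$. Taking $R=k$ and $R=k[\epsilon]/(\epsilon^2)$, we see that $Z_{g_0}$ has finitely many points and no nonzero tangent vectors.
\end{proof}

To count the points, we use Katz's criterion for the hypergeometric equation.

\begin{lem}\label{hyper}
Let $\alpha,\beta,\gamma\in\{0,\dots,p-1\}$, and define $H:V\to V$ by
\begin{equation}\label{H}
Hx^n=n(n-\gamma)x^{n-1}-(n-\alpha)(n-\beta)x^n.
\end{equation}
Then $\dim\ker H\ge2$ if and only if $\alpha<\gamma\le\beta$ or $\beta<\gamma\le\alpha$.
\end{lem}

\begin{proof}
We may assume $\alpha\le\beta$. A polynomial $\sum u_nx^n\in V$ lies in the kernel when
$$(n+1)(n+1-\gamma)u_{n+1}=(n-\alpha)(n-\beta)u_n\qquad\text{for all } n.$$
So a nonzero solution has degree $\alpha$ or $\beta$, and vanishes at $0$ to order $0$ or $\gamma$.

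If $\dim\ker H\ge2$, there is a nonzero solution with $u_\alpha=0$. Running the recurrence downwards gives $u_n=0$ for all $n\le\alpha$. This solution must therefore have order $\gamma>\alpha$ and degree $\beta\ge\gamma$.

Conversely, suppose $\alpha<\gamma\le\beta$. Running the recurrence upwards from $u_0=1$, and from $u_\gamma=1$, gives solutions supported on the disjoint intervals $[0,\alpha]$ and $[\gamma,\beta]$.
\end{proof}

\begin{prop}\label{count}
The scheme $Z_{g_0}$ consists of $(p^3-p)/24$ reduced points.
\end{prop}

\begin{proof}
Let $M$ be the set of $(\mu_0,\mu_1,\mu_\infty)\in\fF_p^3$ for which the polynomial $f$ with coordinates $(\mu_0^2,\mu_1^2,\mu_\infty^2)$ is dormant. By Corollary \ref{dictionary} and Lemma \ref{reduced}, $\#M=8\cdot\#Z_{g_0}(k)$.

Fix any triple in $\fF_p^3$, and the corresponding $f$. The horizontal vectors of $E_f$ are the $\theta(u)s_0-us_1$ with $\theta^2u=fu$. So $f$ is dormant exactly when this equation has two solutions in $K$ which are independent over $K^p$.

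Choose integers $\rho,\sigma$ with $2\rho=\mu_0$ and $2\sigma=\mu_1$ in $\fF_p$, and put
$$\tau=\rho+\sigma,\qquad h=x^{-\rho}(1-x)^{-\sigma},\qquad \ell=\theta(h)/h=\tau x-\rho.$$
The polynomial $\ell^2-f$ has degree at most $2$ and vanishes at $0$ and $1$, so it equals $(b_1-\tau^2)y$. Also $\theta\ell=\tau y$. Therefore $(\theta^2-f)(hu)=yh\cdot Hu$, where
$$Hu=(yu')'+2\ell u'+(b_1+\tau-\tau^2)u.$$
On monomials this operator is given by \eqref{H}, with
$$\alpha\equiv\tfrac12(\mu_0+\mu_1-\mu_\infty-1),\qquad
\beta\equiv\tfrac12(\mu_0+\mu_1+\mu_\infty-1),\qquad \gamma\equiv\mu_0.$$
Since $H$ is $K^p$-linear and preserves $V$, its kernel on $K$ is $K^p\otimes\ker(H|_V)$. Hence $f$ is dormant exactly when $(\alpha,\beta,\gamma)$ satisfies the condition of Lemma \ref{hyper}.

The map $(\mu_0,\mu_1,\mu_\infty)\mapsto(\alpha,\beta,\gamma)$ is a bijection of $\fF_p^3$. There are $\binom{p+1}3$ triples with $0\le\alpha<\gamma<\beta+1\le p$, and as many with $\alpha$ and $\beta$ exchanged. Thus
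$$\#Z_{g_0}(k)=\frac28\binom{p+1}{3}=\frac{p^3-p}{24},$$
and the points are reduced by Lemma \ref{reduced}.
\end{proof}

\section{Passing to a General Curve}\label{s-general}

It remains to compare $Z_{g_0}$ with the nearby fibers.

\begin{lem}\label{finite}
The projection $\pi:Z\to\A^6$ is finite.
\end{lem}

\begin{proof}
The entries of $A$ are linear forms in $a_0,\dots,a_5,b_1,b_2,b_3$, so the coordinate ring of $Z$ is graded. By the graded Nakayama lemma, it suffices to show that the fiber over $g=0$ is supported at $f=0$. If $g=0$ and $f\ne0$, then $D=-8f\partial-4f'$ has order one. Its kernel on $k(x)$, which is $k(x^p)\otimes N$, then has dimension at most $1$ over $k(x^p)$. So $A$ has rank at least $p-1$, and the point is not in $Z$.
\end{proof}

\begin{prop}\label{etale}
Over some open neighborhood $W$ of $g_0$ in $\A^6$, the map $\pi$ is finite \'etale of degree $(p^3-p)/24$.
\end{prop}

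\begin{proof}
Near a point of $Z_{g_0}$, the scheme $Z\subset\A^6\times\A^3$ is defined by three equations, by Proposition \ref{three}. The tangent space of the fiber is zero, so their Jacobian matrix with respect to $b_1,b_2,b_3$ is invertible. Thus $\pi$ is \'etale at every point above $g_0$. As $\pi$ is finite, the locus where it is not \'etale has closed image. Let $W$ be the complement of this image. It is connected and contains $g_0$, so the degree is given by Proposition \ref{count}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, general $C$]
The squarefree quintics form a dense open subset of $\A^6$, and every curve of genus $2$ arises from one. So a general $C$ is given by some $g\in W$. By Corollary \ref{dictionary} and Proposition \ref{etale} we have $e_p=(p^3-p)/24$. In particular $e_5=5$ and $e_7=14$.

For the assertion on deformations, we first recall why a general $C$ is ordinary. In the bases given by $y/x$ and $y/x^2$, the map $F^*:H^1(C^{(p)},\O)\to H^1(C,\O)$ has as its entries the coefficients of $x^{ip-j}$ in $g^{(p-1)/2}$, for $i,j\in\{1,2\}$. This matrix of polynomials in the $a_d$ is the identity at $g_0$, because $g_0^{(p-1)/2}=x^{p-1}+\dots+x^{2p-2}$. So it is invertible for general $g$, and the kernel of $F^*:\Pic^0(C^{(p)})\to\Pic^0(C)$ is then finite and reduced.

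Now let $\F_R$ be a deformation over $R$ of a Frobenius-unstable bundle $\F$, such that $F^*\F_R$ is the trivial deformation of $F^*\F$. By Proposition \ref{sixteen} we may twist and assume that $F^*\F$ is an oper. The line bundle $\det\F_R$ is an $R$-point of the above kernel which reduces to the origin, so it is trivial. The bundle $F^*\F_R$ contains $\O(w)$ as a sub-bundle, and the Kodaira--Spencer map for the canonical connection is an isomorphism by Nakayama's lemma. Hence $F^*\F_R$ is an oper, and by Lemma \ref{normal} it is isomorphic to $\E_f$ for a dormant $f\in R[x]$.

By Corollary \ref{dictionary}, $f$ is an $R$-point of the finite reduced scheme $Z_g$, so it has coefficients in $k$. Thus $F^*\F_R$, together with its connection, is obtained by base change from $k$. Taking horizontal sections, we conclude that $\F_R$ is the trivial deformation of $\F$.
\end{proof}

\end{document}
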